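\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,slashed}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\zm}{\mathcal Z_-}
\newcommand{\zp}{\mathcal Z_+}

\title{Small black rings at all orders in the derivative expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that the heterotic backgrounds describing fundamental strings with momentum extend to half-BPS solutions at every order of the derivative expansion. The number of strands, their profiles and their Abelian charge waves are arbitrary. The proof uses only locality, gauge invariance and supersymmetry of the effective action. It therefore holds in any covariant scheme, and for couplings with any dependence on the dilaton. Each correction is a polynomial in the derivatives of the harmonic functions of the supergravity solution. We apply this to the five-dimensional small black ring, whose corrections were known at first order in $\alpha'$. Its mass, charges and angular momentum are uncorrected, and its dilaton is unbounded at the ring at every finite order in $\alpha'$.
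\end{abstract}

\tableofcontents

\section{Introduction}

A heterotic string with winding $w$ and momentum $n$ has half-BPS states with entropy $4\pi\sqrt{nw}$ \cite{DH}. If it also carries angular momentum $J$ and winds $W$ times in the plane of rotation, the entropy is $4\pi\sqrt{nw-JW}$ \cite{RS,DIISS}. The supergravity solutions with these charges, called small black holes and small black rings, have singular horizons. Sen proposed that higher-derivative terms replace the singularity by a horizon of string size \cite{Sen}. His scaling argument was extended to rings in \cite{DIISS}.

Explicit perturbative calculations have not found such a horizon. The four-dimensional small black hole remains singular at first order in $\alpha'$ \cite{CRR}. Ruip\'erez \cite{R} obtained the first-order correction to a stationary family containing the five-dimensional ring. He found that the ring also remains singular, and left open the effect of higher orders. The first-order calculation was extended to static and oscillating strings in general dimension in \cite{CMRR}.

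There are also worldsheet results. Horowitz and Tseytlin \cite{HT} showed that these backgrounds, known as chiral null models, are conformal to all orders in a special renormalization scheme, provided that the function $\zm$ below does not depend on the light-cone coordinate. Callan, Maldacena and Peet \cite{CMP} argued that this extends to several oscillating strands. A check in the scheme of double field theory is given in \cite{LS}. These arguments concern the sphere. They also do not give the fields in the usual covariant scheme, where \cite{R} finds a non-zero correction.

Here we prove a non-renormalization theorem in spacetime. In \emph{any} local supersymmetric deformation of ten-dimensional supergravity, the whole family survives to all orders, and its corrections are local in the harmonic functions. No knowledge of the higher-derivative couplings is needed, and they need not come from the sphere. As an application, we extend the singularity result of \cite{R} to every finite order and every covariant scheme.

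The obstruction to finding a local correction turns out to be a scattering amplitude, which vanishes by a supersymmetry Ward identity. This step adapts the classic argument for helicity amplitudes \cite{GPN}. We also use the relation between amplitudes and multi-wave solutions \cite{BG}, and a Poincar\'e lemma of the kind familiar from local BRST cohomology \cite{BBH}.

Section~\ref{sec:action} states the assumptions on the action. Section~\ref{sec:family} describes the backgrounds and proves the theorem. Section~\ref{sec:ring} applies it to small black rings, and Section~\ref{sec:disc} discusses its limits. The appendices contain the algebraic part of the proof, the Killing spinors and the curvatures.

\section{The effective action}\label{sec:action}

Consider $\mathcal N=1$ supergravity in ten dimensions with $n_V\geq0$ Abelian vector multiplets. For the heterotic string these are the sixteen Cartan fields, which form a consistent truncation. In mostly plus signature, and with $\ell_s^2=\alpha'$,
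\begin{equation}
S=S_0+\sum_{p\geq2}\ell_s^p\,S_p\,,\qquad
S_0=\int\!\sqrt{-g}\,e^{-2\phi}\Big(R+4(\partial\phi)^2-\tfrac1{12}H^2-\tfrac14F^I_{\mu\nu}F^{I\mu\nu}\Big)+\text{fermions},
\end{equation}
where $H=dB-\frac12A^I\wedge F^I$. The sum is a formal power series. We make three assumptions.

\begin{itemize}
\item[(A1)] \emph{Locality.} The bosonic Lagrangian of $S_p$ has $p+2$ derivatives. It is polynomial in $\sqrt{-g}$, $g^{\mu\nu}$, the tensor fields and the derivatives of all fields. Its coefficients lie in a ring $\mathcal C$ of smooth functions of $\phi$ that contains $e^{\pm2\phi}$ and is closed under differentiation.
\item[(A2)] \emph{Gauge invariance.} $S$ is invariant under diffeomorphisms and the gauge transformations of $A^I$ and $B$. The variation of $B$ may contain a Green--Schwarz term. We write the gravitational Chern--Simons form with the affine connection, so that all fields are tensors under linear changes of coordinates.
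\item[(A3)] \emph{Supersymmetry.} $S$ is invariant under a local deformation of the supersymmetry transformations, with $p$ extra derivatives at order $\ell_s^p$. Around flat space with any constant dilaton, the free waves and the action of supersymmetry on them are those of $S_0$.
\end{itemize}

These are the standard properties of the tree-level heterotic action, whose first terms were constructed in \cite{BdR}. They are preserved by covariant field redefinitions that are polynomial in derivatives at each order. They also allow couplings beyond the sphere. For example, the sector of type IIB invariant under $(-1)^{F_L}$ is a consistent truncation with $n_V=0$. In it, the $R^4$ coupling is a function of $\phi$ that includes one-loop and D-instanton terms \cite{GG}.

\subsection{Linearized equations}

Around flat space we use the variables $e_{\mu\nu}=\delta g_{\mu\nu}+\delta B_{\mu\nu}$ and $\sigma=\delta\phi-\frac14\eta^{\mu\nu}\delta g_{\mu\nu}$, as in \cite{HZ}. On a fluctuation $\Psi=(e,\sigma,A^I)$ proportional to $\exp(K\cdot x)$, with $K$ complex, the linearized equations of $S_0$ are $L\Psi=0$, where
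\begin{equation}\label{L}
\begin{aligned}
(L\Psi)_{\mu\nu}&=K^2e_{\mu\nu}-K_\nu K^\rho e_{\mu\rho}-K_\mu K^\rho e_{\rho\nu}-4K_\mu K_\nu\sigma\,,\\
(L\Psi)_\sigma&=-K^\mu K^\nu e_{\mu\nu}-4K^2\sigma\,,\qquad
(L\Psi)^I_\mu=K^2A^I_\mu-K_\mu K\cdot A^I .
\end{aligned}
\end{equation}
The Noether identities for a source $T=L\Psi$ are
\begin{equation}\label{noether}
K^\nu T_{\mu\nu}=K^\nu T_{\nu\mu}=K_\mu T_\sigma\,,\qquad K\cdot T^I=0\,.
\end{equation}
When $K^2\neq0$, every source obeying \eqref{noether} has a solution, unique up to gauge transformations.

The bosonic free waves of momentum $k$ are spanned by
\begin{equation}\label{free}
e_{\mu\nu}=\zeta_\mu\bar\zeta_\nu\,,\qquad A^I_\mu=\zeta_\mu\bar\zeta^I,\qquad\sigma=0\,,\qquad k^2=k\cdot\zeta=k\cdot\bar\zeta=0\,.
\end{equation}
We write them as $\zeta\otimes\bar\zeta$. The fermionic waves are $\upsilon\otimes\bar\zeta$, where $\upsilon$ is a Weyl spinor with $\slashed k\upsilon=0$. Rigid supersymmetry acts on the first factor as in super-Yang--Mills theory. Up to normalization and gauge transformations,
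\begin{equation}\label{susy}
\delta_\eta\zeta_\mu=\bar\eta\gamma_\mu\upsilon\,,\qquad\delta_\eta\upsilon=\slashed k\slashed\zeta\,\eta\,.
\end{equation}

\section{A family of backgrounds corrected to all orders}\label{sec:family}

\subsection{The zeroth-order solutions}

In coordinates $(u,t,x^m)$, $m=1,\dots,8$, let $\Phi_0$ be the configuration
\begin{equation}\label{cnm}
\begin{gathered}
ds^2=-\frac2{\zm}\,du\Big(dt+\omega-\frac{\mathcal W}2du\Big)+dx^mdx^m,\qquad
B=-\frac1{\zm}\,du\wedge(dt+\omega)\,,\\
e^{2\phi_0}=\frac{g_s^2}{\zm}\,,\qquad A^I=\frac{a^I}{\zm}\,du\,,\qquad
\mathcal W=\zp-\frac{a^Ia^I}{2\zm}\,,
\end{gathered}
\end{equation}
with $\omega=\omega_mdx^m$ and $\zm>0$. The \emph{data} $h=(\zm,\zp,\omega_m,a^I)$ depend on $u$ and $x^m$ and obey
\begin{equation}\label{harm}
\partial_m\partial_mh=0\,,\qquad\partial_u\zm+\partial_m\omega_m=0\,.
\end{equation}
This is a half-BPS solution of $S_0$ \cite{CMP,DGHW,KST}. Its Killing spinors obey $\slashed\xi\eta=0$, where $\xi=du$. The field equations are checked in Appendix~\ref{app:curv}.

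With $d$ non-compact dimensions, strands located at $x=Y_j(u)\in\mathbb R^{d-1}$ are described by
\begin{equation}\label{strands}
h=(1,1,0,0)+\sum_j\frac{\big(q_j,\ p_j(u),\ q_j\dot Y_j^m(u),\ b_j^I(u)\big)}{|x-Y_j(u)|^{d-3}}\,,\qquad q_j>0\,.
\end{equation}
Averaging over $u$ and setting $a^I=0$ gives solutions in the stationary family of \cite{R}.

\subsection{First-order corrections}

We recall the first order because it shows the pattern that we will prove in general. Set $a^I=0$ and use the heterotic action of \cite{BdR}. Only $\mathcal W$ is corrected:
\begin{equation}\label{first}
\mathcal W=\zp+\frac{\alpha'}{4\zm}\Big[\Omega_{mn}\Omega_{mn}-2(\partial_m\zp+2\partial_u\omega_m)\partial_m\zm-2(\partial_u\zm)^2\Big],
\end{equation}
where $\Omega_{mn}=2\partial_{[m}\omega_{n]}$. For $u$-independent data this is the result of \cite{R}. For oscillating strings see \cite{CMRR} and Appendix~\ref{app:curv}. Although \eqref{first} is obtained by solving a Poisson equation, it contains no integral.

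\subsection{Corrections at all orders}

Let $\mathcal F$ be the ring generated by $\zm^{\pm1}$, $\zp$, $\omega_m$, $a^I$ and the functions $c(\phi_0)$ with $c\in\mathcal C$. A \emph{local expression} is a polynomial in the derivatives of $h$ with coefficients in $\mathcal F$, taken modulo \eqref{harm} and its derivatives. The \emph{length} of a monomial is its number of differentiated factors. For example, the correction in \eqref{first} has length two.

The boost $(u,t)\to(u/\lambda,\lambda t)$ maps the family to itself. It defines a \emph{weight}:
\begin{equation}
[\zm]=[\partial_m]=0\,,\qquad[\omega_m]=[a^I]=[\partial_u]=1\,,\qquad[\zp]=2\,.
\end{equation}
Lower indices $u$, $m$ and $t$ have weights $1$, $0$ and $-1$. Each component of $\Phi_0$ has the total weight of its indices.

\begin{theorem}
Assume (A1)--(A3). There are local expressions $\Phi_p$, the same for all data obeying \eqref{harm}, such that
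\begin{equation}
\Phi=\Phi_0+\sum_{p\geq2}\ell_s^p\,\Phi_p
\end{equation}
solves the equations of motion of $S$ and preserves eight supercharges, to all orders. Each $\Phi_p$ has exactly $p$ derivatives, contains only terms of length at least two, and is covariant under rotations of the $x^m$. Each component has the weight of its indices.
\end{theorem}

If the assumptions hold only through a given order, so does the conclusion. The proof also shows that any truncated solution of this form can be continued. In particular, for $n_V=0$ the solution \eqref{first} extends to all orders.\footnote{Passing from the Lorentz to the affine Chern--Simons form shifts $B$ by a multiple of $\alpha'\,\mathrm{tr}(\hat\Omega\wedge d\theta\,\theta^{-1})$, with $\hat\Omega$ and $\theta$ as in Appendix~\ref{app:curv}. This shift is local and has length two. The term $\mathrm{tr}(\theta^{-1}d\theta)^3$ vanishes because $\theta$ is triangular.}

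Since no ingredient has negative weight, the theorem has three immediate consequences.
\begin{enumerate}
\item The components $g_{tt}$, $g_{tm}$, $B_{tm}$ and $A^I_t$ vanish, so $\partial_t$ remains a null Killing vector.
\item The fields $\phi$, $g_{mn}$ and $g_{ut}$ depend only on $\zm$ and its $x$-derivatives.
\item No condition beyond \eqref{harm} arises. The strands \eqref{strands} remain in equilibrium for all profiles.
\end{enumerate}

\subsection{Vanishing amplitudes}

The data $\bar h=(1,0,0,0)$ give flat space. Linearizing \eqref{cnm} about them gives the free waves
\begin{equation}\label{bps}
b=\xi\otimes\varepsilon\,,\qquad\varepsilon_\mu dx^\mu=2\,\delta\zm\,dt-2\,\delta\omega+\delta\zp\,du\,,\qquad\varepsilon^I=\delta a^I .
\end{equation}
Their momenta obey $k\cdot\xi=0$, and \eqref{harm} becomes $k^2=k\cdot\varepsilon=0$.

Take $N+1\geq3$ free waves with momenta $k_0,\dots,k_N$, and let $K=k_1+\dots+k_N=-k_0$. Suppose that
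\begin{equation}\label{generic}
\Big(\sum_{i\in U}k_i\Big)^2\neq0\quad\text{for all }U\subset\{1,\dots,N\}\text{ with }2\leq|U|\leq N-1\,.
\end{equation}
Multiply the waves by parameters $\tau_i$ with $\tau_i^2=0$. Then add multi-wave terms so that the equations of $S$ hold for all products of fewer than $N$ of the $\tau_i$. By \eqref{generic} this is possible, and these terms are unique up to gauge transformations.

The tree amplitude $\mathbb A$ is the coefficient of $\tau_0\cdots\tau_N$ in the Lagrangian. It is gauge invariant and does not depend on terms with $N$ or more waves. Varying with respect to $\tau_0$ shows that it equals wave $0$ contracted with the coefficient of $\tau_1\cdots\tau_N$ in the equations of motion.

Rigid supersymmetry maps such a configuration to another one and changes the Lagrangian by a total derivative. This gives the Ward identity \cite{GPN}
\begin{equation}\label{ward}
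\sum_{i=0}^N\pm\,\mathbb A(\varphi_0,\dots,\delta_\eta\varphi_i,\dots,\varphi_N)=0\,.
\end{equation}
The argument is algebraic, so it holds for complex momenta and at each order in $\ell_s$.

\begin{lemma}\label{lem:amp}
Let $b_1,\dots,b_N$ be waves of the form \eqref{bps}, and let $\chi=\zeta\otimes\bar\zeta$ be any bosonic free wave of momentum $k_0$. If \eqref{generic} holds and $k_1\wedge k_0\wedge\xi\neq0$, then $\mathbb A(\chi,b_1,\dots,b_N)=0$ to all orders.
\end{lemma}

\begin{proof}
All the momenta are orthogonal to $\xi$, so
\[
\slashed k_1\slashed k_0\slashed\xi=k_1^\mu k_0^\nu\xi^\rho\gamma_{\mu\nu\rho}+(k_0\cdot k_1)\slashed\xi\,.
\]
The matrices $\gamma_\mu$ and $\gamma_{\mu\nu\rho}$ are linearly independent as maps between Weyl spinors. We can therefore choose $\eta=\slashed k_0\slashed\xi\eta'$ with $\slashed k_1\eta\neq0$.

This spinor obeys $\slashed\xi\eta=0$ and $\slashed k_0\eta=0$. By \eqref{susy}, the first relation gives $\delta_\eta b_i=0$. The second gives $\delta_\eta\chi=0$, since $\slashed k_0\slashed\zeta=-\slashed\zeta\slashed k_0$.

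Now let $\upsilon=\slashed k_1\slashed\xi\eta''$, which obeys $\slashed k_1\upsilon=0$. Using $\bar\eta\slashed\xi=0$,
\[
\bar\eta\gamma_\mu\upsilon=-2\,\xi_\mu\,\bar\eta\slashed k_1\eta''.
\]
Because $\slashed k_1\eta\neq0$, we can choose $\eta''$ so that $\delta_\eta(\upsilon\otimes\varepsilon_1)=b_1$. Apply \eqref{ward} to $(\chi,\upsilon\otimes\varepsilon_1,b_2,\dots,b_N)$. The only surviving term is $\mathbb A(\chi,b_1,\dots,b_N)$.
\end{proof}

\subsection{Proof of the theorem}

We use induction on the order $p$ and, at fixed order, on the length $N$. Suppose we have an approximate solution of the stated form for which the equations hold below order $\ell_s^p$. The residual at order $\ell_s^p$ is a local expression with $p+2$ derivatives. Suppose that it has no terms of length less than $N$, and let $T$ be its part of length $N$.

We will cancel $T$ by adding $\ell_s^p\Psi$ to the fields, with $\Psi$ local of length $N$. This changes the residual at order $\ell_s^p$ only at lengths $N$ and higher. As the length cannot exceed $p+2$, each order takes finitely many steps.

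\paragraph{Freezing the coefficients.}
Choose constant data $\bar h$ and insert
\begin{equation}\label{waves}
h=\bar h+\sum_{i=1}^N\tau_i\,\delta h_i\,\exp(k_i\cdot x)\,,
\end{equation}
where each wave obeys \eqref{harm}. Expressions of length greater than $N$ then vanish. An expression of length $N$ reduces to $\tau_1\cdots\tau_N\exp(K\cdot x)$ times its \emph{symbol}. The symbol is a polynomial in the $k_i$, multilinear in the $\delta h_i$ and symmetric under permutations of the waves. It vanishes when any $k_i$ does. Conversely, every such polynomial with coefficients in $\mathcal F$ is the symbol of a unique expression of length $N$.

Three symmetries of $S$ preserve the family \eqref{cnm}:
\begin{itemize}
\item the gauge transformation $A^I\to A^I+c^Idu$, which sends $a\to a+c\zm$ and $\zp\to\zp+c\cdot a+\frac12c^2\zm$;
\item a rescaling of $t$, which multiplies $h$ and $g_s^2$ by a common factor;
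\item the shift $t\to t+c_mx^m+c\,u$, which adds constants to $\omega_m$ and $\zp$.
\end{itemize}
Together they bring $\bar h$ to $(1,0,0,0)$, with some constant dilaton. They and their inverses act on fluctuations by matrices with entries in $\mathcal F$, and they respect weights.

In this frame the one-wave terms of the approximate solution are the waves \eqref{bps}, because all corrections have length at least two. Adding $\Psi$ changes the symbol of $T$ by $L\Psi$, up to a factor $e^{-2\phi_0}$ that we absorb. Derivatives acting on coefficients only produce longer terms.

For $N=0$ and $N=1$ we have $T=0$, since flat space and its free waves solve the corrected equations. From now on $N\geq2$.

\paragraph{Properties of the source.}
Write the symbol in this frame as $\sum_jc_j(\bar h)T_j$. Here the $c_j\in\mathcal F$ are linearly independent and have definite weights, and the $T_j$ have constant coefficients. For a tensor $T_{\mu\nu}$, let $K\wedge T\wedge K$ denote the wedge product with $K$ on the first index and, separately, on the second. Each $T_j$ has the following four properties. The first three are linear conditions, so it is enough to check them for $T$ at every $\bar h$.

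\begin{itemize}
\item[(a)] \emph{It obeys \eqref{noether}.} This is the lowest non-vanishing term in the Noether identities of $S$.

\item[(b)] \emph{$K\wedge T\wedge K$ and $K\wedge T^I$ vanish when $K^2=0$.} Through order $\ell_s^p$, the configuration built on \eqref{waves} solves the equations for all products of fewer than $N$ waves. The contraction of $\ell_s^pT$ with a free wave $\chi$ is therefore the amplitude of Lemma~\ref{lem:amp}. So $T_{\mu\nu}\zeta^\mu\bar\zeta^\nu=T^I_\mu\zeta^\mu=0$ for all $\zeta,\bar\zeta$ orthogonal to $K$, which is the claim. The kinematics allowed by that lemma are dense in the locus $K^2=0$ (Appendix~\ref{app:var}).

\item[(c)] \emph{If $N=2$, it is covariant under the Lorentz transformations that fix $\xi$.} For $K^2\neq0$, the two-wave terms of lower order are unique up to linearized gauge transformations, on which $T$ does not depend. Hence $T$ is determined by the two incoming waves and the Lorentz-invariant action.

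\item[(d)] \emph{Its components have the weight of their indices minus a fixed number $[c_j]\geq0$.} This follows from the boost covariance of the equations.
\end{itemize}

\begin{lemma}\label{lem:loc}
Let $p,N\geq2$. Let $T$ be a symbol of length $N$ with constant coefficients, of degree $p+2$ in the momenta, with properties (a)--(d). Then $T=L\Psi$, where $\Psi$ is a symbol of length $N$ and degree $p$ whose weights are shifted by the same number.
\end{lemma}

The proof is in Appendix~\ref{app:solve}. Apply the lemma to each $T_j$, form $-\sum_jc_j\Psi_j$, and return to the original frame. The result is a local expression with the required weights that cancels $T$. We take its real part and average it over $SO(8)$, which preserves these properties. This completes the induction. The eight Killing spinors are constructed in Appendix~\ref{app:ks}. \hfill$\square$

\section{Small black rings}\label{sec:ring}

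Take $d=5$, and average a circular profile of radius $R$ over $u$. With the flat metric $d\rho^2+\rho^2(d\vartheta^2+\sin^2\!\vartheta\,d\psi^2+\cos^2\!\vartheta\,d\varphi^2)$ on $\mathbb R^4$, the data of the small black ring are \cite{R,DIISS}
\begin{equation}\label{ring}
\mathcal Z_\pm=1+\frac{\mathcal Q_\pm}\Sigma\,,\qquad
\omega=\frac q2\Big(\frac{\rho^2+R^2}\Sigma-1\Big)d\psi\,,\qquad
\Sigma^2=(\rho^2-R^2)^2+4R^2\rho^2\cos^2\!\vartheta\,,
\end{equation}
and $a^I=0$. The ring is the circle $\Sigma=0$. The theorem gives a corrected solution outside it. This solution is independent of $u$ and of the four-torus, so it reduces to five dimensions.

\subsection{Physical parameters}

At large $\rho$, the $j$-th derivatives of the data are $O(\rho^{-2-j})$ for $j\geq1$. As $\Phi_p$ has length at least two, its Cartesian components obey
\begin{equation}
\Phi_p=O(\rho^{-4-p})\,.
\end{equation}
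The mass and electric charges are read from the terms of order $\rho^{-2}$. The angular momentum and dipole moments are read from those of order $\rho^{-3}$. All of them are therefore uncorrected. In particular, the supergravity values
\begin{equation}
M=\frac{\pi(\mathcal Q_++\mathcal Q_-)}{4G^{(5)}_{\rm N}}\,,\qquad J_\psi=\frac{\pi qR^2}{4G^{(5)}_{\rm N}}
\end{equation}
hold to all orders. For averaged profiles in any $d\geq5$, the same argument gives $\Phi_p=O(\rho^{-2(d-3)-p})$.

\subsection{The singularity at finite order}

\begin{corollary}
Suppose that the elements of $\mathcal C$ are finite sums of exponentials $e^{j\phi}$, $j\in\mathbb Z$, as at tree level or at any finite loop order. Truncate the corrected ring at any order $\ell_s^P$. For all values of the parameters with $\mathcal Q_->0$, its dilaton is unbounded in every neighbourhood of every point of the ring.
\end{corollary}

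\begin{proof}
The dilaton has weight zero. By the theorem,
\begin{equation}
\phi=\log g_s-\tfrac12\log\zm+\sum_{p=2}^P\ell_s^p\,\phi_p\,,
\end{equation}
where each $\phi_p$ is a polynomial in $\zm^{\pm1/2}$ and the $x$-derivatives of $\zm$.

Approach the ring along a normal straight segment, and let $r$ be the flat distance to the ring. On the segment $\Sigma^2$ is a polynomial in $r$, and $\Sigma\sim2Rr$. Hence $\zm$, its derivatives and all the $\phi_p$ are algebraic functions of $r$. It follows that
\[
\phi=\tfrac12\log r+\text{(a convergent Puiseux series in $r$)}\,.
\]
If the series contains a negative power, the most negative one dominates as $r\to0$. Otherwise the logarithm dominates. In both cases $|\phi|\to\infty$.
\end{proof}

The dilaton is bounded near a regular stationary horizon with compact sections. The ring is therefore not such a horizon at any finite order, in any scheme obeying (A1)--(A3). Correcting the parameters $\mathcal Q_-$ and $R$ order by order does not help, since this only adds further algebraic functions.

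The proof uses only that $\zm$ diverges and that it and its derivatives are algebraic along the segment. So it also covers finitely many strands \eqref{strands}, at fixed $u$, in any $d\geq4$. It covers averaged profiles with finitely many Fourier modes in $d=5,7,9$ as well. In those dimensions the average is a contour integral of a rational function, and hence is algebraic.

\section{Discussion}\label{sec:disc}

The local form of the first-order solution of \cite{R} is a consequence of supersymmetry. It persists at all orders, for time-dependent and charged configurations, and for couplings that do not come from the sphere. The singularity of the small black ring persists with it.

The result has three limits. First, (A1)--(A3) are assumptions on the action, and we do not construct the supersymmetric completion of the heterotic couplings. The non-local terms produced by massless loops, and the anomaly-cancelling terms that must be combined with them, lie outside these assumptions. Second, we obtain a finite procedure for each $\Phi_p$, but no closed formula.

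Third, the series is formal, and the corollary says nothing about a resummation. No result based on (A1)--(A3) alone can exclude a bounded dilaton after resummation. To see this, rewrite $S_0$ in the variables
\begin{equation}
g'=\big(1+\alpha'(\partial\phi)^2\big)g\,,\qquad\phi'=\phi+\tfrac32\log\big(1+\alpha'(\partial\phi)^2\big).
\end{equation}
Expanded in $\alpha'$, the new action obeys the assumptions. For the ten-dimensional string, with $\zm=1+Q/r^6$ and the other data zero, one has $\phi\sim3\log r$ and $(\partial\phi)^2\sim9/r^2$. So $\phi'$ stays finite as $r\to0$, and $g'$ approaches $\mathrm{AdS}_3\times S^7$. Yet the theory is just two-derivative supergravity in other variables.

Thus a smooth-looking resummed core is not in itself evidence that the singularity is resolved. Accounting for the entropy needs further input, such as the index saddles studied in \cite{index}.

\appendix

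\section{Local solvability}\label{app:alg}

We use three standard facts \cite[Chs.~17--18]{Eis}. Complete intersections are Cohen--Macaulay. A complete intersection that is a cone and is smooth in codimension one is reduced and irreducible. In a Cohen--Macaulay ring, the Koszul cohomology of a set of elements vanishes in degrees below the codimension of their zero locus.

\subsection{The kinematic varieties}\label{app:var}

Let
\[
\mathcal P_N=\mathbb C[k_i,\varepsilon_i]\big/(k_i^2,\ k_i\cdot\varepsilon_i)\,,\qquad i=1,\dots,N\,.
\]
Here $k_i=(k_{iu},k_{i\perp})$ has nine components, $k_i^2=k_{i\perp}^2$, and $\varepsilon_i$ has $\nu=10+n_V$ components.

The ring $\mathcal P_1$ is a complete intersection of dimension $\nu+7$. It is smooth outside the locus $k_\perp=0$, which has dimension $\nu$. So every $\mathcal P_N$ is a Cohen--Macaulay domain. The locus $K=0$ has codimension at least $7$, since on it $k_N$ is determined by the other momenta.

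For $N\geq2$, the hypersurface $\mathcal V=\{K^2=0\}$ is also a complete intersection. Varying $k_{1\perp}$ along its cone shows that $\mathcal V$ is smooth unless some $k_{i\perp}$ vanishes or $K_\perp\wedge k_{1\perp}=0$. The last condition confines $k_{N\perp}$ to a line, while its cone has dimension seven. So the singular locus has codimension at least $5$ in $\mathcal V$. Hence $\mathcal V$ is reduced and irreducible, and any element of $\mathcal P_N$ that vanishes on it is divisible by $K^2$.

Each inequality in Lemma~\ref{lem:amp} holds somewhere on $\mathcal V$. For \eqref{generic}, choose the momenta in $U$ with a non-null sum, adjust one further momentum so that $K^2=0$, and set the rest to zero. For $k_1\wedge k_0\wedge\xi\neq0$, let $k_1$ and $k_2$ span a transverse null plane and set the rest to zero. By irreducibility, all the inequalities hold together on a dense open set.

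\subsection{A Poincar\'e lemma}

Let $M$ be the part of $\mathcal P_1$ linear in $\varepsilon$. Let $M_+\subset M$ consist of the elements that vanish at $k=0$, and put $M_0=M/M_+$. The symbols of length $N$ are the symmetric elements of $\mathcal M_N=M_+^{\otimes N}$.

\begin{lemma}\label{lem:P}
Let $N\geq1$ and $q\leq3$. Let $v$ be a $q$-form with entries in $\mathcal M_N$, of degree $s$ in the momenta, with $K\wedge v=0$. Unless $s=N\leq q$, one has $v=K\wedge v'$ with the entries of $v'$ in $\mathcal M_N$. If $s=N=q=3$, then $v=c\,k_1\wedge k_2\wedge k_3$ with $c$ trilinear in the polarizations.
\end{lemma}

\begin{proof}
The tensor product of $N$ copies of $M\to M_0$ gives an exact sequence
\[
0\to\mathcal M_N\to C^0\to C^1\to\dots\to C^N\to0\,,
\]
where $C^j$ is a direct sum of copies of $M^{\otimes(N-j)}\otimes M_0^{\otimes j}$. The maps commute with multiplication by $K$.

For $j<N$, the module $M^{\otimes(N-j)}$ is a direct summand of $\mathcal P_{N-j}$. So the cohomology of $K\wedge$ on $C^j$ vanishes in form degrees below $7$. On $C^N$, $K$ acts as zero, and everything has degree zero in the momenta. The long exact sequences then give
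\[
H^q(\mathcal M_N)\simeq\Lambda^{q-N}\mathbb C^{10}\otimes M_0^{\otimes N}\qquad(q\leq3)\,.
\]
This group lies in momentum degree $N$, since each of the $N$ connecting maps raises the degree by one. It vanishes for $q<N$. This proves the first claim.

For $s=N=q=3$ there are no exact forms, because elements of $\mathcal M_3$ have degree at least three. The closed forms $c\,k_1\wedge k_2\wedge k_3$ span a space of dimension $\dim M_0^{\otimes3}$, so they are all the closed forms.
\end{proof}

The primitive $v'$ can be chosen symmetric and of definite weight whenever $v$ is. We always choose it so.

\subsection{Proof of Lemma~\ref{lem:loc}}\label{app:solve}

By (b) and Appendix~\ref{app:var}, there are polynomials $\mathcal R$ and $\mathcal G^I$, of degrees $p+2$ and $p+1$, with
\begin{equation}\label{RG}
K\wedge T\wedge K=K^2\,\mathcal R\,,\qquad K\wedge T^I=K^2\,\mathcal G^I .
\end{equation}
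They will be the linearized curvatures of $\Psi$.

\paragraph{Step 1: $\mathcal R$ and $\mathcal G^I$ have entries in $\mathcal M_N$.}
We must show that they vanish when any $k_i$ does. For $N\geq3$, set $k_i=0$ in \eqref{RG}. The left-hand sides vanish, while $K^2$ remains a non-zero element of a domain. The claim follows.

For $N=2$ we use (c), which extends to complex Lorentz transformations. Set $k_2=0$ and take $k_{1\perp}\neq0$. Choose a null vector $\bar k$ with $\bar k\cdot k_1=1$ and $\bar k\cdot\xi=0$. The boost $k_1\to\lambda k_1$, $\bar k\to\bar k/\lambda$ fixes $\xi$. Decompose the polarizations into eigenvectors of this boost. Then $\varepsilon_1$ scales as $\lambda^0$ or $\lambda^1$, since it is orthogonal to $k_1$, and $\varepsilon_2$ scales with exponent at least $-1$.

Transforming the arguments therefore multiplies $\mathcal R$ by $\lambda^j$ with $j\geq p+1\geq3$. But $\mathcal R$ carries two antisymmetric pairs of indices, so its components scale with exponent at most $2$. Hence $\mathcal R=0$ at $k_2=0$. Likewise, $\mathcal G^I$ would scale with exponent at least $p\geq2$, while a two-form allows at most $1$. The case $k_1=0$ follows by symmetry.

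\paragraph{Step 2: $\mathcal R=K\wedge e\wedge K$ with $e$ in $\mathcal M_N$.}
From \eqref{RG}, $K\wedge\mathcal R=\mathcal R\wedge K=0$. Lemma~\ref{lem:P} on the left indices gives $\mathcal R=K\wedge\Gamma$. Then $K\wedge(\Gamma\wedge K)=0$, so $\Gamma\wedge K=K\otimes\Theta$. Here $\Theta$ is a three-form in the right indices, of degree $p+1$, with $\Theta\wedge K=0$.

We claim that $\Theta=\beta\wedge K$. Lemma~\ref{lem:P} gives this unless $p=2$ and $N=3$, when $\Theta=c\,k_1\wedge k_2\wedge k_3$. In that case $c$ is totally antisymmetric in the three polarizations, because $\Theta$ is symmetric in the waves. So each monomial of $c$ contains $\delta\zm$ at most once and has positive weight. By (d), the weight of $c$ is not positive. Hence $c=0$.

Now $(\Gamma-K\otimes\beta)\wedge K=0$, so $\Gamma-K\otimes\beta=e\wedge K$. This gives $\mathcal R=K\wedge e\wedge K$. Apart from the exception just treated, every use of Lemma~\ref{lem:P} here and below has $s>q$.

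\paragraph{Step 3: the remainder.}
By \eqref{L}, the source $T'=T-L(e,0,0)$ has $K\wedge T'\wedge K=0$, and it still obeys \eqref{noether}. Lemma~\ref{lem:P} gives in turn
\[
K\wedge T'=v\otimes K\,,\qquad v=K\wedge y\,,\qquad T'_{\mu\nu}=y_\mu K_\nu+K_\mu z_\nu\,.
\]
Substituting in \eqref{noether} gives $K^2\,K\wedge y=K^2\,K\wedge z=0$. So $y$ and $z$ are multiples of $K$, and
\[
T'_{\mu\nu}=\kappa K_\mu K_\nu\,,\qquad T'_\sigma=\kappa K^2 ,
\]
with $\kappa\in\mathcal M_N$. This is the source produced by $\sigma=-\kappa/4$.

For the vectors, $K\wedge\mathcal G^I=0$ gives $\mathcal G^I=K\wedge A^I$. The difference $T^I-(LA)^I$ then has vanishing wedge product with $K$, so it equals $\kappa^IK$. Conservation gives $\kappa^IK^2=0$, and hence $\kappa^I=0$. Thus $T=L(e,\sigma,A^I)$. \hfill$\square$

\section{Killing spinors}\label{app:ks}

Choose a frame for the corrected metric that is a series of local expressions. Let $\eta$ be one of the eight Killing spinors of $\Phi_0$. Let $\Xi$ be the supersymmetry variation of the fermions on the corrected background, with parameter $\eta$. It is a series of local expressions that vanishes at order zero. Suppose that its first non-zero part has order $\ell_s^p$ and length $N$. That part has $p+1$ derivatives, so $N\geq1$.

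Its symbol is pure gauge at generic momenta. For $N=1$, this holds because the waves \eqref{bps} are invariant under \eqref{susy} when $\slashed\xi\eta=0$. For $N\geq2$, note that $\Xi$ solves the linearized fermion equations, because the background is on shell. The symbol thus solves the free equations with $K^2\neq0$, and all such solutions are pure gauge.

The spin-$\frac12$ components of the symbol therefore vanish, and its gravitino component obeys $K\wedge\Xi=0$. Lemma~\ref{lem:P}, with $q=1$ and $s=p+1$, gives $\Xi_\mu=K_\mu\eta_p$ with $\eta_p$ local. Replacing $\eta$ by $\eta-\ell_s^p\eta_p$ removes this part. Induction on $N$ and $p$ gives eight Killing spinors to all orders.

\section{Connections and curvatures}\label{app:curv}

Consider \eqref{cnm} with $\mathcal W$ arbitrary, in the frame
\[
\theta^u=du\,,\qquad\theta^t=\zm^{-1}\big(dt+\omega-\tfrac12\mathcal W\,du\big)\,,\qquad\theta^m=dx^m .
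\]
Define a flat-space Maxwell field $f=d\mathcal A$, with $\mathcal A=-\zm\,dt+\omega-\frac12\mathcal W\,du$. Its indices are raised with the metric $-2\,du\,dt+dx^mdx^m$. Such a description is familiar from the generalized Kerr--Schild ansatz \cite{Lee}. The second condition in \eqref{harm} is the Lorenz gauge.

The connection that enters the action of \cite{BdR} is the metric connection with torsion $d\theta_a+\hat\Omega_{ab}\wedge\theta^b=-\iota_aH$. It and its curvature are
\begin{equation}
\hat\Omega_{ab}=\frac{f_{ab}}{\zm}\,du\,,\qquad\hat R_{ab}=\partial_m\Big(\frac{f_{ab}}{\zm}\Big)dx^m\wedge du\,.
\end{equation}
The Lorentz and gauge Chern--Simons forms vanish. Contracting the curvature gives
\begin{equation}
\hat R^a{}_{bac}+2\hat\nabla_c\hat\nabla_b\phi=\delta^u_c\,\zm^{-1}\,\partial^af_{ab}\,.
\end{equation}
The symmetric and antisymmetric parts of the left-hand side are the two-derivative Einstein and Kalb--Ramond operators.

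With $\partial^2=\partial_m\partial_m$, the dilaton equation reduces to $\partial^2\zm=0$. The equation for $A^I$ reduces to $\zm\partial^2a^I=a^I\partial^2\zm$. The remaining equations hold by \eqref{harm}, except for the $uu$ component:
\begin{equation}
-\frac{\partial^2\mathcal W}{2\zm}=\frac12\,\partial_m\Big(\frac{a^I}{\zm}\Big)\partial_m\Big(\frac{a^I}{\zm}\Big)-\frac{\alpha'}4\,\partial_m\Big(\frac{f_{ab}}{\zm}\Big)\partial_m\Big(\frac{f^{ab}}{\zm}\Big).
\end{equation}
The last term is the first-order source given in \cite{BdR,R}, which we use only for $a^I=0$.

Every harmonic function $y$ obeys
\[
\partial^2\big(y^2/\zm\big)=2\zm\,\partial_m(y/\zm)\,\partial_m(y/\zm)\,.
\]
At order zero this gives the function $\mathcal W$ in \eqref{cnm}. At first order, with $a^I=0$, the zeroth-order $f_{ab}$ are harmonic. The identity then gives $\mathcal W=\zp+\alpha'f_{ab}f^{ab}/(4\zm)$, which is \eqref{first}.

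\begin{thebibliography}{99}
\bibitem{DH} A.~Dabholkar and J.~A.~Harvey, \emph{Nonrenormalization of the superstring tension}, Phys.\ Rev.\ Lett.\ 63 (1989) 478.
\bibitem{RS} J.~G.~Russo and L.~Susskind, \emph{Asymptotic level density in heterotic string theory and rotating black holes}, hep-th/9405117.
\bibitem{DIISS} A.~Dabholkar, N.~Iizuka, A.~Iqubal, A.~Sen and M.~Shigemori, \emph{Spinning strings as small black rings}, hep-th/0611166.
\bibitem{Sen} A.~Sen, \emph{Extremal black holes and elementary string states}, hep-th/9504147.
\bibitem{CRR} P.~A.~Cano, P.~F.~Ram\'irez and A.~Ruip\'erez, \emph{The small black hole illusion}, arXiv:1808.10449.
\bibitem{R} A.~Ruip\'erez, \emph{Higher-derivative corrections to small black rings}, arXiv:2003.02269.
\bibitem{CMRR} P.~A.~Cano, \'A.~Murcia, P.~F.~Ram\'irez and A.~Ruip\'erez, \emph{On small black holes, KK monopoles and solitonic 5-branes}, arXiv:2102.04476.
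\bibitem{HT} G.~T.~Horowitz and A.~A.~Tseytlin, \emph{A new class of exact solutions in string theory}, hep-th/9409021.
\bibitem{CMP} C.~G.~Callan, J.~M.~Maldacena and A.~W.~Peet, \emph{Extremal black holes as fundamental strings}, hep-th/9510134.
\bibitem{LS} O.~Lunin and P.~Shah, \emph{Double Field Theory and $\alpha'$ corrections: explicit examples}, arXiv:2408.04833.
\bibitem{GPN} M.~T.~Grisaru, H.~N.~Pendleton and P.~van Nieuwenhuizen, Phys.\ Rev.\ D 15 (1977) 996; M.~T.~Grisaru and H.~N.~Pendleton, Nucl.\ Phys.\ B 124 (1977) 81.
\bibitem{BG} F.~A.~Berends and W.~T.~Giele, Nucl.\ Phys.\ B 306 (1988) 759; A.~A.~Rosly and K.~G.~Selivanov, hep-th/9611101.
\bibitem{BBH} G.~Barnich, F.~Brandt and M.~Henneaux, \emph{Local BRST cohomology in gauge theories}, hep-th/0002245.
\bibitem{BdR} E.~A.~Bergshoeff and M.~de Roo, \emph{The quartic effective action of the heterotic string and supersymmetry}, Nucl.\ Phys.\ B 328 (1989) 439.
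\bibitem{GG} M.~B.~Green and M.~Gutperle, \emph{Effects of D-instantons}, hep-th/9701093.
\bibitem{HZ} C.~Hull and B.~Zwiebach, \emph{Double field theory}, arXiv:0904.4664.
\bibitem{DGHW} A.~Dabholkar, J.~P.~Gauntlett, J.~A.~Harvey and D.~Waldram, \emph{Strings as solitons and black holes as strings}, hep-th/9511053.
\bibitem{KST} I.~Kanitscheider, K.~Skenderis and M.~Taylor, \emph{Fuzzballs with internal excitations}, arXiv:0704.0690.
\bibitem{index} S.~Bandyopadhyay, G.~S.~Punia, Y.~K.~Srivastava and A.~Virmani, \emph{The gravitational index of a small black ring}, arXiv:2504.09982; P.~Dharanipragada, G.~S.~Punia and A.~Virmani, \emph{Index saddle for supersymmetric F1-P black ring}, arXiv:2601.04624.
\bibitem{Eis} D.~Eisenbud, \emph{Commutative Algebra with a View Toward Algebraic Geometry}, Springer, 1995.
\bibitem{Lee} K.~Lee, \emph{Kerr--Schild double field theory and classical double copy}, arXiv:1807.08443.
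\end{thebibliography}

\end{document}
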